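\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\C{{\bf C}}\def\Z{{\bf Z}}\def\N{{\bf N}}
\def\T{{\cal T}}\def\H{{\cal H}}\def\E{{\cal E}}\def\F{{\cal F}}
\def\Nn{{\cal N}}\def\Zz{{\cal Z}}\def\Jj{{\cal J}}\def\G{{\cal G}}
\def\e{{\bf e}}\def\Sg{\Sigma}\def\sg{\sigma}\def\om{\omega}
\def\ep{\varepsilon}\def\dl{\delta}\def\vf{\varphi}\def\id{{\rm id}}
\def\hb{\hfill\vrule height0.18cm width0.14cm}

\title{Strictly convex $C^1$ hypersurfaces in $\R^{2n}$\\ with fewer than $n$ closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it In this paper, we construct for every $n\ge 634$ a compact strictly convex $C^1$ hypersurface in $\R^{2n}$ with exactly $n-1$ geometrically distinct closed characteristics. Thus Ekeland's multiplicity conjecture, which has recently been proved for smooth hypersurfaces, is false in the class $C^1$ in which it was stated. Here closed characteristics are counted by their images, as usual. In our example four closed characteristics of an irrational ellipsoid are merged into a union of two loops, which supports only three images.}
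\end{abstract}

\section{Introduction and main results}

Let $\H^1_{con}(2n)$ be the set of $C^1$ hypersurfaces $\Sg\subset\R^{2n}$ which bound a compact strictly convex body containing the origin in its interior. Write $N_\Sg$ for the outward unit normal and $J$ for the standard complex structure. A {\it closed characteristic} on $\Sg$ is a pair $(\tau,y)$, with $\tau>0$ and $y:\R\to\Sg$, such that
\begin{equation}\label{1.1}
\dot y=JN_\Sg(y),\qquad y(t+\tau)=y(t).
\end{equation}
Two of them are {\it geometrically distinct} when their images differ, and $\T(\Sg)$ denotes the set of all images. The multiplicity conjecture of I. Ekeland (\cite{Eke}, p.198) asserts that
\begin{equation}\label{1.2}
{}^\#\T(\Sg)\ge n,\qquad\forall\,\Sg\in\H^1_{con}(2n).
\end{equation}

The existence of one closed characteristic is due to P. Rabinowitz \cite{Rab} and A. Weinstein \cite{Wei} in 1978. In \cite{ELy} of 1980, I. Ekeland and J.-M. Lasry proved (\ref{1.2}) under a pinching condition. For positively curved hypersurfaces of class $C^2$ or $C^3$, the lower bound $2$ was obtained in \cite{ELd} and \cite{EkH} of 1987, and the lower bound $[n/2]+1$ by Y. Long and C. Zhu in \cite{LoZ} of 2002. The cases $n=3$ and $n=4$ were settled in \cite{WHL} and \cite{Wan}.

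Recently, E. \c Cineli, V. Ginzburg and B. G\"urel proved in \cite{CGG} the lower bound $n$ for all smooth dynamically convex hypersurfaces. In a remark in their Section 1.1 they point out that Ekeland's statement assumes only the class $C^1$, while their methods appear to need $C^2$. They suggest that the bound may fail in the class $C^1$ in higher dimensions. On the related stability problem, convex $C^2$ hypersurfaces without elliptic closed characteristics were found by Shibata \cite{Shi} and Y. Wang \cite{WaY}. Those examples have infinitely many closed characteristics. In this paper we show that (\ref{1.2}) is false.

\medskip
{\bf Theorem 1.1.} {\it For every $n\ge634$ there exists $\Sg\in\H^1_{con}(2n)$ with ${}^\#\T(\Sg)=n-1$. The elements of $\T(\Sg)$ are $n-4$ disjoint circles, two further circles $\gamma_+,\gamma_-$ which meet each other, and $\gamma_+\cup\gamma_-$.}

\medskip
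{\bf Corollary 1.2.} {\it For every $n\ge634$ there exists $\Sg\in\H^1_{con}(2n)$ with ${}^\#\T(\Sg)=n-[n/634]$.}

\medskip
{\bf Remark 1.3.} The vector field in (\ref{1.1}) is only continuous, so its solutions may branch, and this is essential here. Every word in $\gamma_+$ and $\gamma_-$ is a closed characteristic. Hence our examples have infinitely many prime {\it parametrized} closed characteristics. We do not decide whether a lower bound $n$ holds for that other way of counting, or for $C^{1,1}$ hypersurfaces. We have not tried to optimize the number $634$.

\medskip
{\bf Remark 1.4.} We start from an ellipsoid with four closed characteristics of actions $a$, $2a+b$, $a+2b$ and $b$. We turn them into the words $\gamma_+$, $\gamma_+^2\gamma_-$, $\gamma_+\gamma_-^2$ and $\gamma_-$ without creating other images. The idea of merging periodic orbits by collapsing thin sets comes from the $C^0$ counterexample to the Arnold conjecture of L. Buhovsky, V. Humili\`ere and S. Seyfaddini \cite{BHS}. Conjugating a nearly periodic flow by a map which commutes with the periodic one is the device of D. Anosov and A. Katok \cite{AnK}. Modifications of an ellipsoid inside a tube are used also in \cite{Shi} and \cite{WaY}. That characteristics on non-smooth convex hypersurfaces can intersect is well known (cf. \cite{AAO}).

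The main difficulty is to keep convexity. In Section 2 we collapse segments by $C^1$ Hamiltonians whose Hessians are bounded below. Orbits which have been merged must share their transverse dynamics, and in Section 3 we solve the resulting eigenvalue problem. In Section 4 we realize this model on a smooth hypersurface whose curvature is large enough to absorb the collapse. Section 5 completes the proof.

\medskip
In this paper we identify $\R^{2n}$ with $\C^n$ and put $X_H=i\nabla H$, so that $\pi|z|^2$ generates the flow $e^{2\pi it}z$. We write $\e(x)=\exp(2\pi ix)$ for numbers and for matrices, and $[x]$ for the integer part. If $f_\lambda$ is a path of maps with $\partial_\lambda f_\lambda=X_{F_\lambda}\circ f_\lambda$, we call $F$ its {\it $\lambda$-Hamiltonian}. Smooth means $C^\infty$. The signs $\pm$ and the numbers $\pm1$ are identified and called {\it letters}.

\section{Collapsing segments by semiconvex Hamiltonians}

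A function is {\it semiconvex} if its Hessian is bounded below in the sense of distributions. For a Lipschitz function which is smooth outside a linear subspace of codimension two, it suffices to check the bound outside that subspace. On compact sets, Lipschitz semiconvex functions remain so after composition with a smooth map or multiplication by a non-negative smooth function.

\medskip
{\bf Definition 2.1.} {\it A Hamiltonian $K(t,x)$ is {\rm admissible} if it is of class $C^1$, has compact support contained in $\{0<t<1\}$, and is semiconvex jointly in $(t,x)$.}

\medskip
We begin in the plane $z=Q+iP$, with a parameter $\sg\ge0$. Let $k$ be a large odd integer. Give $Q,P,\sg$ the weights $k,1,1$, and put
$$r=(Q^2+P^{2k}+\sg^{2k})^{1/2k}.$$
Homogeneity always refers to these weights. The flow in $z$ of a Hamiltonian of degree $k+1$ commutes with the weighted dilations.

By a {\it family} we mean a continuous path $f=(f_\sg)_{\sg\ge0}$ of maps of $\C$ with the following properties. Each $f_\sg$ is supported in the square $Z=[-1,1]^2$, is a Hamiltonian diffeomorphism for $\sg>0$, and is the identity for $\sg\ge1$. The path is smooth wherever $(f_\sg(z),\sg)\ne(0,0)$. Hamiltonians of families are normalized to vanish outside $Z$; all those below are bounded.

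\medskip
{\bf Lemma 2.2.} {\it There is a family $h$ such that $h_0$ maps the segment $S=\{Q=0,\ |P|\le\frac14\}$ to $0$, and maps $\C\setminus S$ diffeomorphically onto $\C\setminus\{0\}$.}

\medskip
{\bf Proof.} Let $0\le\chi\le1$ be smooth, equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. Let $\beta$ be smooth and odd, with $\beta(p)=p$ on $[0,\frac14]$, $\beta(p)<p$ for $p>\frac14$, and $\beta(p)=0$ for $p\ge\frac12$. Put
$$\Gamma(x,p)=x\chi(x)\beta(p),\qquad G_0(Q,P,\sg)=\sg^k\,\Gamma(Q/\sg^k,P/\sg).$$
Let $h_\sg$, $0<\sg\le1$, have $\sg$-Hamiltonian $G_0$ and $h_1=\id$. In the variables $x=Q/\sg^k$, $p=P/\sg$ and the time $-\log\sg$, the equations are
$$\dot x=x\,(k+\chi(x)\beta'(p)),\qquad \dot p=p-(x\chi)'\beta(p).$$
The points of $S$ are equilibria, so $h_\sg(S)$ shrinks to $0$. If $k>2\sup|\beta'|$, then $|x|$ grows exponentially unless $x=0$. If $x=0$ and $|p|>\frac14$, then $|p|$ increases to infinity. Thus every point outside $S$ leaves the support of $\Gamma$ forever, and $h_\sg$ is eventually constant near it. Conversely, each $z\ne0$ lies outside the support of $G_0$ for small $\sg$. This gives the limit $h_0$. Finally reparametrize $\sg$, without changing it near $0$, so that $h_\sg=\id$ for $\sg\ge1$. \hb

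\medskip
The function $G_0$ is neither semiconvex nor semiconcave. We correct it in both directions.

\medskip
{\bf Lemma 2.3.} {\it For $k$ large there are families $\Psi^\pm$ such that the $\sg$-Hamiltonians $G^\pm$ of $h^\pm=\Psi^\pm h$ vanish at $r=0$, and $G^+$ and $-G^-$ are Lipschitz and semiconvex in $(z,\sg)$. Each $\Psi^\pm_\sg$ is the time-one map of a function of $Q^2+P^{2k}$ and $\sg$ which is smooth for $r>0$ and homogeneous of degree $k+1$ near $r=0$.}

\medskip
{\bf Proof.} Put $E=Q^2+P^{2k}$ and
$$U(E,\sg)=\int_\sg^\infty\big(\sqrt{E+\lambda^{2k}}-\lambda^k\big)\,d\lambda.$$
This function is smooth for $r>0$, has degree $k+1$, and satisfies $U_\sg=\sg^k-r^k$. Fix $C_0>6\sup|\Gamma_{xx}|$. Let $\Psi^\pm_\sg$ be the time-one map of $\mp C_0\vartheta U$, where $\vartheta(E,\sg)$ is a cut-off equal to $1$ near $0$ and supported in $\{E<1,\sg<1\}$. Functions of $E$ commute with each other. Hence near $r=0$ we have
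\begin{equation}\label{2.1}
\pm G^\pm=C_0(r^k-\sg^k)\pm G_0\circ(\Psi_\sg^\pm)^{-1}.
\end{equation}
Only this region matters, so we may drop $\vartheta$ and treat (\ref{2.1}) as homogeneous of degree $k$. Its first derivatives are then bounded near $r=0$. The first term is semiconvex, because $r^k$ is the Euclidean norm of $(Q,P^k,\sg^k)$.

Consider the support of the second term, and first let $\sg=1$. The $E$-derivatives of $U(E,1)$ are $O(1/k)$. The derivatives of $E$ of any fixed order are bounded on $\{|Q|,|P|\le\frac45\}$ uniformly in $k$. So $\Psi^\pm_1\to\id$ in $C^2$ on $\{|Q|,|P|\le\frac34\}$ as $k\to\infty$, and this square contains the support in question. On it $(r^k)_{QQ}\ge\frac16$, whence $\pm G^\pm_{QQ}>0$ for large $k$.

By homogeneity, on the whole support of the second term we get $\pm G^\pm_{QQ}\ge c\sg^{-k}$ with $c>0$. There $G^\pm_{QP}$ and $G^\pm_{Q\sg}$ are $O(\sg^{-1})$, and the remaining second derivatives are $O(\sg^{k-2})$. Completing the square shows that the Hessian of $\pm G^\pm$ is bounded below. \hb

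\medskip
Now fix $k$. The next lemma allows us to pass between $h$ and $h^\pm$ in either direction.

\medskip
{\bf Lemma 2.4.} {\it Let $\Psi$ be $\Psi^+$, $\Psi^-$ or the inverse of one of them. There is a path of families from $\id$ to $\Psi$, consisting of homeomorphisms fixing $0$, whose $t$-Hamiltonian $K(t,z,\sg)$ is admissible on $\{\sg\ge0\}$ and smooth for $r>0$.}

\medskip
{\bf Proof.} We first construct a periodic flow. Put $T=(\sg+P)^k-(\sg-P)^k$ and $\rho=(Q^2+T^2)^{1/2}$. For fixed $\sg$, let $\Jj(z,\sg)$ be the area enclosed by the level curve of $\rho$ through $z$. Then $\Jj$ is smooth for $r>0$, has degree $k+1$, and generates a flow of period $1$ in $z$. We claim that
\begin{equation}\label{2.2}
\Jj_{QQ}>0\quad\mbox{for }r>0.
\end{equation}
At $z=0$ and $\sg>0$ this holds because the minimum is non-degenerate. Elsewhere $\Jj_{QQ}=\Jj_{\rho\rho}Q^2/\rho^2+\Jj_\rho T^2/\rho^3$. Substituting $T=\rho\sin\theta$ in the area integral gives
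$$\Jj_\rho=4\int_0^{\pi/2}\frac{T}{T_P}\frac{d\theta}{\sin\theta}>0,\qquad
\Jj_{\rho\rho}=4\int_0^{\pi/2}\frac{T_P^2-TT_{PP}}{T_P^3}\,d\theta.$$
For $P>0$, with $a=\sg+P$ and $b=\sg-P$, we have
$$T_P^2-TT_{PP}=k\big((a^{k-1}+b^{k-1})^2+(k-1)(ab)^{k-2}(a+b)^2\big).$$
This is positive if $b\ge0$. It is also positive if $b=-\lambda a$ with $0<\lambda\le1$, since $(k-1)\lambda^{k-2}(1-\lambda)\le1$. This proves (\ref{2.2}).

Let $\Psi$ be the time-one map of the function $U'$ from Lemma 2.3, with flow $\Psi^t$. For $l\in\N$, let $\Lambda^t$ be the flow of $l\vartheta'\Jj$, where $\vartheta'(\Jj,\sg)$ is a cut-off with small support which equals $1$ near $0$. Near $r=0$ the $t$-Hamiltonian of $\Lambda^t\Psi^t$ is
$$l\Jj+U'\circ(\Lambda^t)^{-1},$$
which has degree $k+1$. Since the flow of $\Jj$ is periodic, the $QQ$-derivative of the second term is bounded by a multiple of $r^{1-k}$ independent of $l$. By (\ref{2.2}), the sum has positive $QQ$-derivative for large $l$. All its other second derivatives, including those involving $t$, have non-negative degree and are bounded. Its first derivatives have positive degree. So it is $C^1$ and semiconvex.

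This path ends at $\Lambda^1\Psi$. The family $\Lambda^1$ is the identity near $r=0$, hence smooth everywhere. We continue with the path $\Lambda^1_{\sg+t}\Psi_\sg$, $0\le t\le1$, which has a smooth Hamiltonian and ends at $\Psi$. Reparametrize both parts in $t$ and concatenate them. \hb

\medskip
Let $\eta>0$ be a small number, to be fixed in Section 4. Conjugating by $(Q,P)\mapsto8P-i\eta Q$, we assume from now on that
$$S=[-2,2]\subset\R,\qquad Z=[-8,8]+i[-\eta,\eta].$$
Let $V=\C^3\times W$, where $W$ is a Hermitian space, and write $x=(z_0,z_1,z_2,w)$. Choose smooth functions $c,g\ge0$ on $\C$ as follows. The zero set of $c$ is $Z$, and $c>1$ for $|z|\ge9$. The zero set of $g$ is $\{\pm1\}$, $g=|z-s|^2$ near each letter $s$, and $g=1$ outside a compact subset of the interior of $Z$. Put
$$m=|w|^2+c(z_0)+c(z_1)+c(z_2),\qquad \Zz=\{m=0\}=Z^3\times\{0\}.$$
We write $g$ also for $g(z_0)$. The functions $m$ and $g$ Poisson commute.

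We let a family $f$, with $\sg$-Hamiltonian $F$, act on the coordinate $z_j$. The parameter is now a function $\sg=m+\tau\gamma$ on $V$, where $0\le\tau\le1$, $\gamma=1$ if $j=0$, and $\gamma=g$ if $j=1,2$. Define $f^{j,\sg}(x)$ by first replacing $z_j$ with $z_j'=f_{\sg(x)}(z_j)$, and then following the Hamiltonian flow of the function $\sg$ for the time $F(z_j',\sg(x))$. The second step does nothing where $\sg=0$, because $d\sg=0$ there. The map $f^{j,\sg}$ is continuous, preserves $m$ and $\gamma$, and is supported in $\{m\le1\}$.

Suppose that $f$ depends on $t$, with $t$-Hamiltonian $K$. Equality of the mixed derivatives of $f$ gives
\begin{equation}\label{2.3}
\frac{d}{dt}F(f_\sg(z),\sg)=K_\sg(t,f_\sg(z),\sg).
\end{equation}
Allowing $\tau$ to depend on $t$ too, we find by differentiation that $f^{j,\sg}$ has the $t$-Hamiltonian
\begin{equation}\label{2.4}
K(t,z_j,\sg)+\dot\tau\gamma\,F(z_j,\sg).
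\end{equation}
Such Hamiltonians for different $j$ Poisson commute, unless one of them has $j=0$ and the other involves $g$. We will never combine these two cases, so the corresponding maps commute. Put
$$h_o=h^{1,m+g}h^{2,m+g},\qquad h_c=h^{0,m}h^{1,m}h^{2,m}.$$
Both maps are surjective, and $h_c$ commutes with the shift $\Pi(z_0,z_1,z_2,w)=(z_1,z_2,z_0,w)$. Write $x\sim x'$ if $h_c(x)=h_c(x')$. For $x\ne x'$ this means that
\begin{equation}\label{2.5}
x,x'\in\Zz,\quad\mbox{and for each $j$ either $z_j=z_j'$ or $z_j,z_j'\in S$.}
\end{equation}

{\bf Proposition 2.5.} {\it There are admissible Hamiltonians $K^-$ and $K^+$ on $[0,1]\times V$, supported in $\{m\le1\}$, such that for every $x\in V$:

(i) exactly one solution of $K^-$ starts at $h_o(x)$, and it ends at $h_c(x)$;

(ii) exactly one solution of $K^+$ ends at $h_o(x)$, and it starts at $h_c(x)$.}

\medskip
{\bf Proof.} To pass from $h_o$ to $h_c$, we lower $\tau$ from $1$ to $0$ for $j=1$, then for $j=2$, and finally for $j=0$. Note that $h^{0,m+1}=\id$. Each lowering has three stages. First change $h$ to $h^-$ by Lemma 2.4. Then decrease $\tau(t)$, with all derivatives vanishing at both ends and $\tau>0$ before the last instant. Finally change $h^-$ back to $h$ by Lemma 2.4. Let $K^-$ be the concatenation of the Hamiltonians (\ref{2.4}) of these stages.

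The first and third stages are admissible by Lemma 2.4. The second Hamiltonian is $|\dot\tau|\gamma\cdot(-G^-)(z_j,\sg)$, which is semiconvex by Lemma 2.3. It is smooth outside $\{z_j=0,\ \sg=0\}$. On this set both factors vanish, and the second is Lipschitz. So it is $C^1$.

In each stage the vector field vanishes where it is not smooth, and $m$ and $\gamma$ are constant along every solution. In the first and third stages, a solution with $\sg>0$ stays in the smooth region. If $\sg=0$, then only $z_j$ moves. It follows an isotopy of $\C\setminus\{0\}$, so it can neither reach nor leave $0$. In the second stage, a solution with $m+\gamma>0$ stays in the smooth region before the last instant, and one with $m=\gamma=0$ is at rest. Thus solutions are unique in forward time. They are the images of $x$ under our path of maps, which proves (i).

For (ii) raise $\tau$ in the reverse order, using $h^+$ and $G^+$. \hb

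\section{Return maps of a nearly resonant ellipsoid}

Fix $n\ge634$. Let $\dl\ge0$ be small, and give the two letters the actions $a_+=1$ and $a_-=1+\dl$. Consider the words
$$u_0=(+),\qquad u_1=(++-),\qquad u_2=(+--),\qquad u_3=(-).$$
They have lengths $\ell_j=1,3,3,1$ and actions $A_j=1,\ 3+\dl,\ 3+2\dl,\ 1+\dl$. Put $\om_j=1/A_j$, $\om_*=1+\dl^2$, and $\om_\alpha=\sum_{j\in\alpha}\om_j$ for $\alpha\subset\{0,1,2,3\}$. For an integer $N\ge1$, let $\Omega$ be the following list of $n$ frequencies:

(a) the $8$ numbers $\om_\alpha$ with ${}^\#\alpha$ odd;

(b) the $625$ numbers $\om_*+\frac15\sum_jk_j\om_j$ with $k_j\in\{0,\dots,4\}$;

(c) the number $N+\dl^3$, and the numbers $1+\dl^l$ with $4\le l\le n-631$.

\noindent Let $\E_\dl=\{\pi\sum_{\om\in\Omega}\om|z_\om|^2=1\}$. The characteristic flow on $\E_0$ is periodic. The functions $\om_0,\dots,\om_3,\dl^2,\dl^3,\dots$ of $\dl$ are linearly independent. Put $\theta_s=5a_s\om_*$. Then all but countably many $\dl$ satisfy:

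\medskip
{\bf (I)} {\it The ratios of different members of $\Omega$ are irrational, and $n_+\theta_++n_-\theta_-\notin\frac12\Z$ for all integers $n_\pm\ge0$ which are not both zero.}

\medskip
Under (I), the closed characteristics of $\E_\dl$ are its $n$ coordinate circles. Let $c_j$ be the one with frequency $\om_j$. Its action is $A_j$. In the coordinates $(z_\om)_{\om\ne\om_j}$ on the section $\{\arg z_{\om_j}=0\}$, its return map is the diagonal matrix $R_j$ with entries $\e(A_j\om)$.

Let $W=\C^2\oplus\C^3\oplus W'$, with coordinates $w=(w_1,w_2,y,w')$ and $\dim_\C W'=n-9$. Then $\dim_\C V=n-1$.

\medskip
{\bf Lemma 3.1.} {\it There are unitary maps $Y_\pm$ of $\C^3$ and $M_\pm$ of $W'$, smooth in $\dl$, with the following property. Put
$$B_s(z_0,z_1,z_2,w_1,w_2,y,w')=(z_1,\ z_2,\ w_2,\ \e(\theta_s)z_0,\ w_1,\ Y_sy,\ M_sw'),$$
and let $B_{u_j}$ be the product of the $B_s$ along $u_j$. Then $B_{u_j}v_j=v_jR_j$ for unitary maps $v_j$ which are smooth in $\dl$. At $\dl=0$ the maps $B_\pm$ and $v_j$ do not depend on $N$, and $Y_\pm(y_0,y_1,y_2)=(y_1,y_2,y_0)$.}

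\medskip
{\bf Proof.} We use direct sums of three kinds of blocks.

On a {\it line} of frequency $\om$, the letter $s$ acts by $\e(a_s\om)$. Then $u_j$ acts by $\e(A_j\om)$.

On a {\it cycle} of frequency $\om$, the letter $s$ acts on $\C^5$ by the cyclic shift, with one fixed entry multiplied by $\e(5a_s\om)$. Since $\ell_j$ is prime to $5$, the eigenvalues of $u_j$ are the fifth roots of $\e(5A_j\om)$.

A {\it grid} is the space with basis $e_p$, $p\in\Z_5^2$. The letter $s$ sends $e_p$ to $\e(\phi_s(p))e_{p+d_s}$, where $d_+=(1,0)$, $d_-=(0,1)$ and the phases $\phi_s(p)$ are real. The four words translate by $(1,0)$, $(2,1)$, $(1,2)$, $(0,1)$, which span four different lines in $\Z_5^2$. Each word has five orbits. Each orbit contributes the fifth roots of $\e(\xi)$, where $\xi$ is the total phase along it.

We claim that the twenty numbers $\xi$ can be prescribed, provided that for some $\Delta$ the five numbers belonging to $u_j$ add up to $A_j\Delta$ for every $j$. Take Fourier transforms on $\Z_5^2$. A non-trivial character annihilates at most one of the four translations, so it gives at most one linear equation for the two Fourier coefficients of $\phi_\pm$. This equation is solvable, because each $u_j$ contains some letter exactly once. The equations for the trivial character are solved by $\sum_p\phi_s(p)=a_s\Delta$. Taking real parts proves the claim, with phases which are linear in the data.

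For (c) use lines of the same frequencies. For (a) use the seven lines $\om_\alpha$ with ${}^\#\alpha=2$ or $4$. Indeed $A_j\om_j=1$, so adding or removing $j$ does not change $\e(A_j\om_\alpha)$. This operation maps the odd sets other than $\{j\}$ bijectively onto the non-empty even sets. At $\dl=0$ the lines $\{0,3\}$, $\{0,1\}$, $\{1,2\}$ have frequencies $2,\frac43,\frac23$. We take them as the Fourier basis of the $y$-space.

For fixed $j$, the eigenvalues from (b) fall into $125$ classes indexed by $(k_l)_{l\ne j}\in\Z_5^3$. Each class consists of the fifth roots of $\e(\xi)$, where
$$\xi=5A_j\om_*+A_j\sum_{l\ne j}k_l\om_l+2.$$
Split $\Z_5^3$ into the $25$ cosets of the line through $(1,1,1)$. The zero coset is realized, for all $j$ at once, by the five cycles of frequencies $\om_*+\frac d5\sum_l\om_l$, $0\le d\le4$. The cycle with $d=0$ is placed on the coordinates $z_0,z_1,z_2,w_1,w_2$. On every coset each $k_l$ takes each value once, so the five numbers $\xi$ add up to $A_j(25\om_*+10\sum_l\om_l)$. Hence the other $24$ cosets are realized by $24$ grids.

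All blocks are monomial matrices whose real phases are smooth in $\dl$. So they have smooth orthonormal eigenbases, which give the maps $v_j$. \hb

\medskip
Near $\{z_0=s\}$, $s=\pm1$, we define the {\it model map}
\begin{equation}\label{3.1}
\Phi_\dl(x)=(z_1,\ z_2,\ s+w_2,\ \e(\theta_s)(z_0-s),\ w_1,\ Y_sy,\ M_sw').
\end{equation}
Thus $\Pi^{-1}\Phi_\dl$ fixes $z_1,z_2$ and acts unitarily on $(z_0-s,w)$. In particular $\Phi_\dl=\Pi$ on the two squares
$$\F=\{z_0=\pm1,\ w=0,\ z_1,z_2\in[-8,8]\}.$$
The eight {\it vertices} $\{\pm1\}^3\times\{0\}$ form four periodic orbits of $\Phi_\dl$. Let $q_j$ be the vertex from which the successive values of $z_0$ spell $u_j$. Near $q_j$ the map $\Phi_\dl^{\ell_j}$ is affine with linear part $B_{u_j}$.

\section{A convex realization of the model map}

{\bf Lemma 4.1.} {\it There are a symplectomorphism $\Xi$ of $V$ and a unitary map $R$, both independent of $N$, such that $\Xi\Phi_0=R\Xi$ near $\F$. Near each vertex $\Xi$ is affine with unitary linear part.}

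\medskip
{\bf Proof.} Let $\dl=0$. Then $A_j=\ell_j$, so $B_{u_j}$ and $B_+^{\ell_j}$ have the same spectrum. On the first eight coordinates $B_+=B_-$. Hence $M_{u_j}$ is unitarily conjugate to $M_+^{\ell_j}$, and in particular $\det M_-=\det M_+$.

We construct a smooth map $v:[-1,1]^3\to SU(W')$ such that
\begin{equation}\label{4.1}
v(p_1,p_2,s)\,M_s=M_+\,v(s,p_1,p_2)\qquad\mbox{for }s=\pm1.
\end{equation}
At the corners, (\ref{4.1}) can be solved along each of the four orbits by the conjugacy just noted. The determinant is constant along an orbit, and can be normalized. Extend $v$ over the edges parallel to the $p_1$-axis, and let (\ref{4.1}) define it on the edges parallel to the $p_2$-axis. Extend it over the faces $p_0=\pm1$, and let (\ref{4.1}) define it on the faces $p_2=\pm1$. Finally extend it over the cube. These extensions exist because $\pi_0$, $\pi_1$ and $\pi_2$ of $SU(W')$ vanish.

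Let $\nu:\R\to[-1,1]$ be smooth and equal to $s$ near each letter $s$. View $V$ as $T^*\R^8\times W'$. Acting on $W'$ by $v(\nu({\rm Re}\,z_0),\nu({\rm Re}\,z_1),\nu({\rm Re}\,z_2))$ defines a unitary automorphism of the bundle $\R^8\times W'$. It has a unique lift to $V$ preserving the Liouville form. Near $\F$ the map $\Phi_0$ is also such a lift, over an affine map of $\R^8$. So by (\ref{4.1}) this change of coordinates replaces $M_s$ by $M_+$ in (\ref{3.1}).

Next take a diffeomorphism of $\R^2$ which equals $(p,p')\mapsto(s-p',\,p-s)$ near $(s,0)$ for $s=\pm1$. Apply its cotangent lift to each pair $(z_j,y_j)$, and call the new coordinates $(\xi_j,\zeta_j)$. Near $\F$ we have $\xi_0=s-y_0$ and $\zeta_0=z_0-s$, and $\e(\theta_s)=1$. Therefore (\ref{3.1}) becomes
$$(\xi_0,\xi_1,\xi_2)\mapsto(\xi_1,\xi_2,\xi_0),\quad
(\zeta_0,\zeta_1,\zeta_2,w_1,w_2)\mapsto(\zeta_1,\zeta_2,w_2,\zeta_0,w_1),\quad w'\mapsto M_+w'.$$
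This is a unitary map $R$ which does not depend on $s$. \hb

\medskip
The map $R$ is unitarily conjugate to $B_+$, and hence to $R_0$, at $\dl=0$. So we may identify the coordinates $z=(z_\om)_{\om\ne\om_0}$ unitarily with $V$ in such a way that $R_0=R$ at $\dl=0$. Write $z_{\om_0}=\sqrt{I/\pi}\,\e(t)$. We call a small neighborhood of $c_0$, with the coordinates $(t,I,z)$, the {\it tube}. The characteristics of a hypersurface $\{I+H(t,z)=1\}$ in the tube are the solutions of $\dot z=X_H(t,z)$.

\medskip
{\bf Lemma 4.2.} {\it For each $L\in\N$ there are $N$ and a symplectic embedding $\Theta$ of a neighborhood of $\E_0$ with the following properties. It is the identity outside the tube, and preserves $z$ on $\{t=0\}$. The hypersurface $\Sg_0=\Theta(\E_0)$ has positive definite second fundamental form. Near $z=0$ it is given by
$$I+\pi\langle Dz,z\rangle=1,\qquad\mbox{where } D\ge L\ \mbox{ and }\ \e(D)=R.$$}

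{\bf Proof.} Take $N>n(L+1)$. Initially $D$ is the diagonal matrix of frequencies. We show how to move one unit from the entry that starts as $N$ to any other entry, keeping positive curvature. Doing this $L$ times for each other entry, in smaller and smaller tubes, proves the lemma.

Let $\mathsf P_\lambda$, $0\le\lambda\le1$, be a smooth path of rank one orthogonal projections. It starts with the coordinate line of the large entry and ends with that of the other entry. The loop $\e(t\mathsf P_\lambda)\e(-t\mathsf P_0)$ is generated by a Hermitian form $k_\lambda(t,z)$, and $k_0=0$. Choose a cut-off $\lambda(|z|^2)$ which equals $1$ near $0$, and let $\Theta_t$ be the flow of $k(t,z)=k_{\lambda(|z|^2)}(t,z)$.

This flow preserves $|z|$, and acts as the loop with parameter $\lambda(|z|^2)$ times a scalar phase. By the identity (\ref{2.3}) the phase is trivial at $t=1$, so $\Theta_1=\id$. The symplectic map $(t,I,z)\mapsto(t,\,I-k(t,\Theta_tz),\,\Theta_tz)$ replaces $\pi\langle Dz,z\rangle$ by
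$$H=\pi\langle D_{\lambda(|z|^2)}(t)z,z\rangle,\qquad
D_\lambda(t)=\mathsf P_\lambda+\e(t\mathsf P_\lambda)(D-\mathsf P_0)\e(-t\mathsf P_\lambda).$$
All these matrices are positive definite, with $D_0=D$ and $D_1=D-\mathsf P_0+\mathsf P_1$.

We can make $|\rho\lambda'(\rho)|+|\rho^2\lambda''(\rho)|$ uniformly small, and the support of $\lambda$ small, at the same time. Then $H_{zz}$ is uniformly positive definite, while $H_t$, $H_{tt}$ and $H_{tz}$ are small. So $\pi|z_{\om_0}|^2+H$ has positive definite Hessian along the hypersurface. \hb

\medskip
{\bf Lemma 4.3.} {\it There is $r_0>0$, independent of $N$, such that for all small $\ep>0$ the following holds. There is a diffeomorphism $\G$ of $\E_0$ which preserves the contact form, is the identity near the $n-4$ coordinate circles other than $c_0,\dots,c_3$, and induces the map
\begin{equation}\label{4.2}
\zeta\mapsto\ep\,\Xi(q_j+v_j\zeta/\ep),\qquad|\zeta|\le r_0\ep,
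\end{equation}
from the section at $c_j$ to the section $\{t=0\}$ of the tube, for $0\le j\le3$.}

\medskip
{\bf Proof.} Take $r_0$ much smaller than the distances between the eight points $\Xi(q)$, where $q$ is a vertex. Take it also so small that the conclusions of Lemma 4.1 hold on the $2r_0$-balls around the vertices. Then (\ref{4.2}) is affine and intertwines $R_j$ with $R^{\ell_j}$. The orbit through its center has minimal period $\ell_j$.

Functions invariant under the periodic flow generate diffeomorphisms preserving the contact form. On a local section they act as Hamiltonians invariant under the return map. The orbits of minimal period $\ell_j$ form a connected manifold of dimension at least two. So such flows can move the $c_j$, one after another and avoiding all the other circles, to the orbits through $\ep_0\Xi(q_j)$, for a fixed small $\ep_0$.

They can also produce any equivariant symplectic germ there. Indeed, such a germ is joined to its linear part by rescaling, and the centralizer of a unitary matrix of finite order in the symplectic group is connected. We may therefore prescribe the germs to be affine, with the same linear parts as in (\ref{4.2}).

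For $\ep$ small these germs are defined on balls of radius $r_0\ep$. Now translate the eight balls, with centers $\lambda\Xi(q)$, from $\lambda=\ep_0$ to $\lambda=\ep$. They remain disjoint and are permuted by $R$. So the motion is generated by an $R$-invariant Hamiltonian supported in the tube. \hb

\medskip
Extend $\G$ homogeneously to a symplectomorphism of $\C^n\setminus\{0\}$, and put $\Sg_\dl=\Theta\G(\E_\dl)$. As $\dl\to0$, these hypersurfaces converge smoothly to $\Sg_0$. Their closed characteristics have the same actions as those of $\E_\dl$. Under (I), only the images of $c_0,\dots,c_3$ meet the tube.

In the tube write $\Sg_\dl=\{I+H_\dl(t,z)=1\}$, and let $f_\dl^t$ be the flow of $H_\dl$. Put
$$\vf_\dl=(\ep\Xi)^{-1}\circ f^1_\dl\circ(\ep\Xi),\qquad\mbox{so that}\quad\vf_0=\Xi^{-1}R\,\Xi.$$
Let ${\cal B}=\{|x|\le20\}\subset V$. For $\ep$ and $\dl$ small, $\vf_\dl^{\pm1}$ are defined on a fixed ball whose interior contains ${\cal B}$ and $\vf_0^{\pm1}({\cal B})$.

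\medskip
{\bf Lemma 4.4.} {\it There is $\eta_1\in(0,\frac12)$, independent of $N$ and $\ep$, with the following property. Put
$$\Nn=\bigcup_{s=\pm1}\{|z_0-s|^2+|w|^2\le\eta_1^2,\ \ {\rm dist}(z_j,[-8,8])\le\eta_1\mbox{ for }j=1,2\}.$$
For small $\dl$ there are symplectomorphisms $\kappa_\dl$ supported in ${\cal B}$, smooth in $\dl$ and with $\kappa_0=\id$, such that $\kappa_\dl^{-1}\vf_\dl\kappa_\dl=\Phi_\dl$ on $\Nn$.}

\medskip
{\bf Proof.} We solve $\vf_\dl\kappa_\dl=\kappa_\dl\Phi_\dl$ together with the corresponding equality of $\dl$-Hamiltonians. For $\vf_\dl$ we use the $\dl$-Hamiltonian obtained by integrating $\ep^{-2}\partial_\dl H_\dl$ along one turn. For $\Phi_\dl$ we use, for the letter $s$, the Hermitian form generating its variation plus the constant $-\ep^{-2}\partial_\dl a_s$.

The return map of $c_j$ on $\E_\dl$ is exactly linear. So Lemmas 3.1 and 4.3 give a solution $\kappa_\dl$, with $\kappa_0=\id$, on the $r_0/2$-balls around the vertices. Its Hamiltonian on each ball is determined up to a constant. The constants can be chosen consistently around the orbit $u_j$ if and only if the Hamiltonians of $\vf_\dl$ and $\Phi_\dl$ have equal sums along the corresponding periodic orbits. Both sums equal $-\ep^{-2}\partial_\dl A_j$. For $\Phi_\dl$ this holds because $A_j=\sum a_s$. For $\vf_\dl$ it holds because the derivative of the action of a closed characteristic of $\{I+H_\dl=1\}$ is $-\oint\partial_\dl H_\dl\,dt$.

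A path starting at the identity, given with its Hamiltonian near a compact set, extends globally by cutting off the Hamiltonian. For small $\dl$ it is unchanged on a fixed smaller neighborhood of that set. Let $X=\F\cap\{z_2=\pm1\}$ and $X'=\F\cap\{z_1=\pm1\}$. Then $\Pi X'=X=\F\cap\Pi\F$, and $X\cap X'$ is the set of vertices.

Extend $\kappa_\dl$ from the vertices to a neighborhood of $X$, and define it near $X'$ as $\vf_\dl^{-1}\kappa_\dl\Phi_\dl$. The two definitions agree near the vertices. Extend from $X\cup X'$ to a neighborhood of $\F$, and define it near $\Pi\F$ as $\vf_\dl\kappa_\dl\Phi_\dl^{-1}$. These definitions agree near $X$. In both steps the Hamiltonians agree as well, and the path starts at the identity since $\vf_0=\Phi_0$ near $\F$. Finally extend it to $V$. All the neighborhoods and cut-offs depend only on $\Phi_0$ and $r_0$. \hb

\medskip
Now fix the number $\eta<\eta_1$ of Section 2. Then $\{m+g=0\}$ lies in the interior of $\Nn$. Suppose that $\dl$ is small and satisfies (I), and write $\Phi=\Phi_\dl$.

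\medskip
{\bf Lemma 4.5.} {\it There is $\kappa$, supported in ${\cal B}$ and arbitrarily $C^\infty$-close to $\kappa_\dl$, such that $\vf=\kappa^{-1}\vf_\dl\kappa$ equals $\Phi$ on $\Nn$ and the following holds. Use $\iota=\ep\Xi\kappa$ as a chart on the section $\{t=0\}$. If an arc of a characteristic of $\Sg_\dl$ runs from $\iota(x)$ to $\iota(x')$ with $x,x'\in\Zz$, then it consists of $l$ turns in the tube, where $x,\Phi x,\dots,\Phi^{l-1}x\in\Nn$ and $x'=\Phi^lx$.}

\medskip
{\bf Proof.} The symplectomorphisms $\kappa$ supported in ${\cal B}$ with $\kappa^{-1}\vf_\dl\kappa=\Phi$ on $\Nn$ form a Baire space in the $C^\infty$ topology. We show that a generic one works.

If the forward $\Phi$-orbit of $x$ stays in $\Nn$, there is nothing to prove. Otherwise let $x_b$, $b\ge0$, be its first point outside $\Nn$. The backward orbit cannot stay in $\Nn$ forever, because $\Nn$ is closed and the flow on $\E_\dl$ is recurrent. Thus $x=x_0$ belongs to a finite set $O(x)=\{x_{-a},\dots,x_b\}$, where $x_{l+1}=\Phi x_l$ with $x_l\in\Nn$ for $-a\le l<b$, and $x_{-a}\notin\Phi(\Nn)$. This set does not depend on $\kappa$.

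Suppose that $x'\in O(x)$. An arc other than the asserted one would produce a closed characteristic through $\iota(x_b)$. This is impossible, since the four closed characteristics which meet the tube are the orbits of the vertices.

It remains to exclude the pairs $(x,x')$ for which $x$ leaves $\Nn$ and $x'\notin O(x)$. They form an open subset of $\Zz^2$. Fix such a pair and a map $\kappa$. Take a ball $O_0$ around $x$ so small that the closures of $O_l=\vf^l(O_0)$, $-a\le l\le b$, are disjoint and miss $x'$, that $O_b$ misses $\Nn$, and that $O_{-a}$ misses $\Phi(\Nn)$. If $K_0$ is supported in $O_0$, the flow of $\sum_lK_0\circ\vf^{-l}$ commutes with $\vf$ on $\Nn$. So we may compose $\kappa$ with this flow.

In this way we can translate a neighborhood of $x$ by any small vector, while fixing a neighborhood of $x'$. The vectors for which some nearby pair in $\Zz^2$ becomes joined by an arc lie in countably many smooth images of $12$-dimensional sets. They have measure zero in $V$. Hence, for a compact set of pairs and a bound on the length of the arcs, the absence of arcs is an open and dense condition on $\kappa$. Baire's theorem completes the proof. \hb

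\section{Proof of Theorem 1.1}

The objects $\Xi$, $r_0$, $\Nn$, $\eta$ and $K^\pm$ have been fixed independently of $N$ and $\ep$. We will choose, in this order, $L$, then $N$ and $\Theta$, then $\ep$ and $\G$, then $\dl$ satisfying (I), and finally $\kappa$.

Put $\psi=\Pi^{-1}\vf$. Let $h_o^\lambda$, $0\le\lambda\le1$, be defined like $h_o$, with the parameter $m+g+\lambda$. Then $h_o^0=h_o$ and $h_o^1=\id$. For a fixed small $\eta'>0$ the set $\{m+g<\eta'\}$ is contained in $\Nn$. On this set $\psi$ acts only on $(z_0,w)$ and preserves $m+g$, so it commutes with every $h_o^\lambda$. Therefore
$$\chi_\lambda=\psi^{-1}h_o^\lambda\psi(h_o^\lambda)^{-1},$$
defined to be the identity on this set, is a smooth compactly supported Hamiltonian isotopy. It satisfies $\chi_1=\id$ and $\psi\chi_0h_o=h_o\psi$.

Let $K$ be the admissible Hamiltonian obtained by concatenating three pieces: the Hamiltonian of the isotopy from $\chi_1$ to $\chi_0$, then $K^-(t,\psi(\cdot))$, and then $K^+(t,\vf(\cdot))$. Define
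\begin{equation}\label{5.1}
H(t,z)=H_\dl(t,z)+\ep^2K\big(t,\ \iota^{-1}(f^t_\dl)^{-1}z\big).
\end{equation}
Let $\Sg$ be given by $I+H=1$ in the tube, and let it coincide with $\Sg_\dl$ elsewhere.

\medskip
{\bf Claim 1:} {\it The parameters can be chosen so that $\Sg\in\H^1_{con}(2n)$.}

\medskip
For fixed $N$ and $\ep$, let $\dl\to0$ and $\kappa\to\id$. Then $\vf$ converges smoothly to $\Xi^{-1}R\,\Xi$, which does not depend on $N$ or $\ep$. So there is a number $M$, independent of $N$ and $\ep$, such that $K(t,\kappa^{-1}\Xi^{-1}(\cdot))$ has $C^1$ norm at most $M$ and Hessian at least $-M$, once $\dl$ is small and $\kappa$ is close to the identity. Its support lies in a fixed ball.

Choose $L$ with $2\pi L>M+2$, and take $N$ and $\Theta$ from Lemma 4.2. For $\dl=0$ we have $(f^t_0)^{-1}z=\e(-tD)z$ near $z=0$. On the support of the last term of (\ref{5.1}) we have $|z|=O(\ep)$. By the chain rule this term has $t$-derivative $O(\ep^2)$, and its Hessian in $(t,z)$ is at least
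$$-M|dz|^2-C_N\,\ep\,(|dz|^2+dt^2).$$
Here $C_N$ does not depend on $\ep$. For each fixed $\ep$, the same bounds hold for small $\dl$ after increasing $C_N$.

The Hessian of $\pi|z_{\om_0}|^2+H_0$ is at least $2\pi|dz_{\om_0}|^2+2\pi L|dz|^2$, and $t$ is a smooth function of $z_{\om_0}$ in the tube. Choose first $\ep$ and then $\dl$ small. Then $\pi|z_{\om_0}|^2+H$ is a strongly convex $C^1$ function near the modified part of $\Sg$. The remaining part has positive curvature, since $\Sg_\dl$ is smoothly close to $\Sg_0$. So $\Sg$ is a $C^1$ hypersurface bounding a connected and locally strictly convex body. Such a body is strictly convex, and Claim 1 follows.

\medskip
We now describe one turn in the tube, in the chart $\iota$. Start at $h_o(x)$. The first piece of $K$ leads to $\psi^{-1}h_o\psi(x)$. By Proposition 2.5, the second leads to $\psi^{-1}h_c\psi(x)=\vf^{-1}h_c\vf(x)$. The third leads to a point $\vf^{-1}h_o(x')$ with $h_c(x')=h_c(\vf x)$, and every such $x'$ is possible. Composing with the flow of $H_\dl$, we see that the turns on $\Sg$ are precisely
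\begin{equation}\label{5.2}
h_o(x)\longrightarrow h_o(x'),\qquad x'\sim\vf(x).
\end{equation}
Each turn is determined by its two endpoints.

Thus a closed characteristic of $\Sg$ yields a closed chain of arcs of characteristics of $\Sg_\dl$, joined by jumps of the form (\ref{2.5}). If there is no jump, the chain is a closed characteristic of $\Sg_\dl$. Then it is either the orbit of a vertex, or one of the $n-4$ circles which miss the tube. The latter are also closed characteristics of $\Sg$.

\medskip
{\bf Claim 2:} {\it A closed characteristic of $\Sg$ which is not one of these $n-4$ circles stays in the tube, and crosses the section $\{t=0\}$ only at the points $\iota(\pm1,0,0,0)$.}

\medskip
This is clear for the orbits of the vertices. So suppose that the chain has a jump. Every arc between two jumps runs from $\Zz$ to $\Zz$. By Lemma 4.5 the chain is a periodic sequence $x_l\in\Nn$, $l\in\Z$, with $x_{l+1}\sim\Phi(x_l)$. Let $s_l$ be the letter close to $z_0(x_l)$, and put $b_l=z_0(x_l)-s_l$.

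Jumps do not change $w$. So (\ref{3.1}) shows that
$$z_2(\Phi x_{l+2})=s_{l+2}+\e(\theta_{s_l})\,b_l.$$
After two more steps this entry becomes the coordinate $z_0$. By (\ref{2.5}), a jump does not change a non-real entry, and it keeps a real entry real. Hence
\begin{equation}\label{5.3}
b_{l+5}=\e(\theta_{s_l})\,b_l\ \mbox{ if this number is not real},\qquad b_{l+5}\in\R\ \mbox{ otherwise}.
\end{equation}

If some $b_l$ were real and non-zero, then by (I) and (\ref{5.3}) all of $b_{l+5},b_{l+10},\dots$ would be non-real. This contradicts periodicity. So each $b_l$ is zero or non-real, and $b_l=0$ implies $b_{l+5}=0$. If all terms with indices in $l+5\Z$ were non-real, periodicity and (\ref{5.3}) would give $n_+\theta_++n_-\theta_-\in\Z$ with $n_++n_->0$. This again contradicts (I). Thus every $b_l$ vanishes.

It follows that $w_1=w_2=0$ along the chain. The norm of $(y,w')$ is constant and vanishes at a jump, so $w=0$. Moreover $z_2(\Phi x_l)=s_l\in S$, and jumps preserve membership in $S$. So the coordinates $z_1,z_2$ of every $x_l$ lie in $S$, and $h_o(x_l)=(s_l,0,0,0)$. This proves Claim 2.

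\medskip
{\bf Claim 3:} {\it The closed characteristics in Claim 2 have exactly three images.}

\medskip
Let $t_*$ be the time at which the second piece of $K$ ends. All eight vertices are equivalent under $\sim$. So by (\ref{5.2}) there is a turn from each of the points $\iota(\pm1,0,0,0)$ to each of them, and these four turns pass through the same point at time $t_*$. By Proposition 2.5, the part of a turn before $t_*$ is determined by its initial point, and the part after $t_*$ by its final point.

Therefore exactly one loop $\gamma_s$ runs from the common point through $\iota(s,0,0,0)$ and back in one period. Each $\gamma_s$ is a graph over $t$, hence an embedded circle, and $\gamma_+\ne\gamma_-$. By Claim 2, the closed characteristics in question are precisely the periodic concatenations of these two loops. Their images are $\gamma_+$, $\gamma_-$ and $\gamma_+\cup\gamma_-$. This proves Claim 3.

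\medskip
By Claims 1--3, $\Sg\in\H^1_{con}(2n)$ and ${}^\#\T(\Sg)=(n-4)+3=n-1$. The proof of Theorem 1.1 is complete. \hb

\medskip
{\bf Proof of Corollary 1.2.} Write $n=n_1+\cdots+n_p$ with $p=[n/634]$ and all $n_j\ge634$. Let $H_j$ be the square of the gauge function of the hypersurface given by Theorem 1.1 in $\R^{2n_j}$. It is a strictly convex $C^1$ function. The periods of its non-constant periodic solutions do not depend on the energy, and they form a countable set.

Choose $\lambda_j>0$ such that periods of $\lambda_jH_j$ for different $j$ are never commensurable. Then $\{\sum_j\lambda_jH_j=1\}$ belongs to $\H^1_{con}(2n)$. Each $H_j$ is constant along solutions, so every periodic solution has exactly one non-zero component. The number of images is therefore $\sum_j(n_j-1)=n-p$. \hb

\end{document}
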